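\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{thmint}{Theorem}
\newtheorem{corint}[thmint]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Toric Sasaki-Einstein 5-manifolds of every rank, and their number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for every $k\geq 1$ the manifold $\#k(S^2\times S^3)$ carries infinitely many toric
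Sasaki-Einstein metrics of each of the ranks $1$, $2$ and $3$. The toric diagrams of the quasi-regular ones
are dense among all convex $(k+3)$-gons up to affine equivalence. This follows from a local-global principle
for the smoothness of a Seifert bundle over a toric K\"ahler-Einstein orbifold.

We also show that the number of toric Sasaki-Einstein metrics on $\#k(S^2\times S^3)$ of relative volume at
least $\epsilon$ is asymptotic to $c_k\epsilon^{-(k+2)}$. Almost all of them have rank $3$ and a relative volume
of algebraic degree $2k^2+k+1$, contrary to a conjecture of Martelli, Sparks and Yau. As an application we
bound from below the growth of the number of components of the Einstein moduli space.
\end{abstract}

\maketitle

\section*{Introduction}

The Reeb flow of a compact Sasaki manifold is dense in a torus of isometries, whose dimension is called the
\emph{rank}. Rank one means that the structure is quasi-regular, and a Sasaki-Einstein manifold is then a
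Seifert $S^1$-bundle over a K\"ahler-Einstein orbifold. In dimension five the rank is $1$, $2$ or $3$.
In this article we determine which ranks occur for the toric Sasaki-Einstein metrics on $\#k(S^2\times S^3)$,
how many such metrics there are, and what a typical one looks like.

C. van Coevering~\cite{vC} constructed infinitely many toric Sasaki-Einstein structures on $\#k(S^2\times S^3)$
for each odd $k\geq 3$, all of them quasi-regular. Using the existence theorem of A. Futaki, H. Ono and
G. Wang~\cite{FOW}, K. Cho, A. Futaki and H. Ono~\cite{CFO} then obtained infinitely many for every $k\geq1$.
Their theorem gives no control of the rank, and they expected most of their examples to be irregular.
Our first result contains both theorems.

\begin{thmint}\label{thmint:rank}
Let $k\geq 1$ and $r\in\{1,2,3\}$. Then $\#k(S^2\times S^3)$ carries infinitely many pairwise non-isometric
toric Sasaki-Einstein metrics of rank $r$.
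\end{thmint}

For $k=1$ the metrics are known explicitly~\cite{GMSW,CLPP}. Without the toric condition, quasi-regular examples
are known for all $k$ (see \cite{BGN,Kol,BG}), and H. S\"u\ss~\cite{Sue} found non-toric irregular ones for odd $k$.

The main case of Theorem~\ref{thmint:rank} is $r=1$. A toric Sasaki-Einstein metric on $\#k(S^2\times S^3)$ is
encoded by its \emph{toric diagram}, a convex lattice $(k+3)$-gon with primitive edges. It is quasi-regular exactly
when the Santal\'o point of the diagram is rational. In~\cite{vC} rationality is forced by a central symmetry.
A lattice symmetry can single out a point only if $k+3$ is divisible by $2$ or $3$, so no such argument applies
when $k\equiv 2,4 \pmod 6$. We show that there is in fact no restriction on the approximate shape of the diagram.

\begin{thmint}\label{thmint:dense}
Let $k\geq 1$. Every convex $(k+3)$-gon in $\R^2$ is a limit of affine images of toric diagrams of quasi-regular
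Sasaki-Einstein metrics on $\#k(S^2\times S^3)$.
\end{thmint}

Nevertheless these metrics are rare. Normalize by $\Ric_g=4g$ and let $V=\Vol(M,g)/\Vol(S^5)$ be the
\emph{relative volume}. Let $N_k(\epsilon)$ be the number of isometry classes of toric Sasaki-Einstein metrics on
$\#k(S^2\times S^3)$ with $V\geq\epsilon$. J. Moraga and H. S\"u\ss~\cite{MS} proved that this number is finite.

\begin{thmint}\label{thmint:count}
For each $k\geq1$ there are constants $c_k,c_k'>0$ such that the following hold as $\epsilon\to0$.
\begin{enumerate}
\item $N_k(\epsilon)=(c_k+o(1))\,\epsilon^{-(k+2)}$.
\item All but $o(\epsilon^{-(k+2)})$ of these metrics have rank $3$ and a relative volume which is an algebraic
number of degree exactly $2k^2+k+1$.
\item Their volumes take at least $c_k'\,\epsilon^{-(k+2)}$ distinct values.
\end{enumerate}
\end{thmint}

The constant $c_k$ is given in (\ref{eq:ck}). D. Martelli, J. Sparks and S.-T. Yau proved that $V$ is always
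algebraic, and conjectured a formula for its degree in terms of the rank~\cite[(1.19)]{MSY2}. In dimension five
the formula gives at most $4$. By (ii) it fails for almost every toric metric once $k\geq2$.
Part (iii) has the following consequence, which quantifies the infinitude of components shown in~\cite{vC} for odd $k$.

\begin{corint}\label{corint:moduli}
For $k\geq1$ and small $\epsilon$, at least $c_k'\,\epsilon^{-(k+2)}$ connected components of the moduli space of
Einstein structures on $\#k(S^2\times S^3)$ contain a metric with $\Ric_g=4g$ and $V\geq\epsilon$.
\end{corint}

Section~\ref{sec:back} contains the background on toric diagrams and two tools from number theory.

In Section~\ref{sec:qr} we prove Theorem~\ref{thmint:dense}. We start from the observation of
S. Donaldson~\cite{Don} and E. Legendre~\cite{Leg} that any rational polygon becomes the moment polygon of a
K\"ahler-Einstein orbifold when its sides are labeled according to their distances from the barycenter.
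See also T. Hall~\cite{Hall} for non-symmetric K\"ahler-Einstein polygons. The Sasaki-Einstein space over such an
orbifold is in general singular. Our contribution is to make it smooth, which is one condition at each prime.

In Section~\ref{sec:gen} we study the Reeb field of a general diagram. The number $2k^2+k+1$ was predicted by
D. Pavlov and S. Telen~\cite[Proposition 5.8]{PT}, conditionally on a conjecture, as the number of complex
critical points of the polar area of a general polygon. We prove this count by the Euler characteristic method
of~\cite{CHKS}, and then show that the critical values are distinct and determine the polygon up to finite ambiguity.

Theorems~\ref{thmint:rank} and~\ref{thmint:count} are deduced in Section~\ref{sec:cons}, where the lattice points
are counted by reduction theory in the manner of W. Schmidt~\cite{Sch}. Section~\ref{sec:ex} gives a
quasi-regular example with $k=2$.

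\section{Toric Sasaki-Einstein manifolds}\label{sec:back}

We refer to~\cite{BG} for Sasaki geometry. Throughout $n=k+3\geq4$ unless stated otherwise, indices are taken
mod $n$, and $[a,b]=\det(a,b)$ for vectors in the plane.

\subsection{Polygons}

A \emph{polygon} over a field $K$ is any $n$-tuple $w=(w_1,\dots,w_n)$ of points of $K^2$. Put
\[ A(w)=\sum_i[w_{i-1},w_i],\qquad B(w)=\sum_i[w_{i-1},w_i](w_{i-1}+w_i). \]
Thus $A$ is twice the signed area and $B/3A$ is the barycenter. Neither $A$ nor $B$ changes if a point of the
line through two consecutive vertices is inserted between them. Under a translation,
\begin{equation}\label{eq:transl}
A(w+c)=A(w),\qquad B(w+c)=B(w)+3A(w)c.
\end{equation}
A real polygon is called \emph{convex} if its points are the distinct vertices of a convex region, in
counterclockwise order.

For a polygon $v$ and a point $x$ define
\[ e_i=v_{i+1}-v_i,\qquad l_i(x)=[v_i-x,e_i],\qquad w_i(v,x)=\frac{e_i}{l_i(x)}. \]
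Then $[v_i-x,w_i]=[v_{i+1}-x,w_i]=1$. So for $v$ convex and $x$ interior, $w(v,x)$ is the polar polygon
$\{y: [v_i-x,y]\leq1\text{ for all }i\}$. Twice its area is
\[ f(v,x)=A(w(v,x))=\sum_i\frac{[e_{i-1},e_i]}{l_{i-1}(x)\,l_i(x)}. \]
Moving $v_i$ in the direction $\nu$ moves only the side $w_{i-1}w_i$ of the polar polygon, and integrating
$[\nu,y]$ along that side gives the first of the identities
\begin{equation}\label{eq:df}
\partial_{v_i}f(\nu)=-[w_{i-1},w_i]\,[\nu,w_{i-1}+w_i],\qquad \partial_xf(\nu)=[\nu,B(w)].
\end{equation}
The second follows by translation invariance. Both are identities of rational functions, so they hold without
convexity. For convex $v$ the function $f(v,\cdot)$ is strictly convex and proper on the interior. Its only
critical point there is the \emph{Santal\'o point} $x_v$, which is affinely equivariant and depends continuously
on the convex region. We set $V(v)=f(v,x_v)/27$.

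\subsection{Toric diagrams}

\begin{defn}
A \emph{toric diagram} is a convex polygon in $\Z^2$ whose edges $e_i$ are primitive and generate $\Z^2$.
Two diagrams are \emph{equivalent} if their convex hulls are related by $\GL(2,\Z)\ltimes\Z^2$.
\end{defn}

The next proposition collects known results.

\begin{prop}\label{prop:dict}
Isometry classes of toric Sasaki-Einstein metrics on $\#k(S^2\times S^3)$ correspond bijectively to equivalence
classes of toric diagrams with $k+3$ vertices. The metric with diagram $v$ has Reeb vector $3(1,x_v)$ and
relative volume $V(v)$. Hence its rank is the dimension of the $\Q$-span of $1$ and the two coordinates of $x_v$.
\end{prop}
\begin{proof}
The moment cone of a compact toric Sasaki 5-manifold is good~\cite{Ler1}, and the fundamental group is $\Z^3$ modulo
the span of the primitive facet normals~\cite{Ler2}. In the simply connected Einstein case the normals can be
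written $(1,v_i)$, see~\cite{CFO}. Goodness then says that the $e_i$ are primitive, and simple connectivity that they
generate $\Z^2$. Conversely each toric diagram gives a Sasaki-Einstein metric~\cite{FOW}, unique up to
isometry~\cite{CFO}. The manifold is spin with $H_2=\Z^{n-3}$, so it is $\#(n-3)(S^2\times S^3)$;
see~\cite{vC,CFO}. The formulae for the Reeb vector and the volume are those of~\cite{MSY1}.

For $k\geq1$ the metric cone is not flat. It is therefore irreducible~\cite{Gal} and has holonomy $\operatorname{SU}(3)$,
so its parallel complex structure is unique up to sign. An isometry between two of our metrics thus preserves the
contact form up to sign, and $T^3$ is a maximal torus of the isometry group. Since maximal tori are conjugate, we may
assume that the isometry intertwines the torus actions. It then identifies the moment cones, and the diagrams are
equivalent.
\end{proof}

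\subsection{Two arithmetic tools}

We use Hilbert's irreducibility theorem in the following form~\cite{Coh}, \cite[Ch.~9 and 13]{Ser}.
If $\chi(z,T)$ is irreducible in $\Q(z_1,\dots,z_m)[T]$, then $\chi(z,\cdot)$ is defined and irreducible over $\Q$,
of the same degree, for all but $o(R^m)$ of the $z\in\Z^m$ with $|z|\leq R$. The second tool is the sieve of T. Ekedahl.

\begin{lem}\label{lem:sieve}
Let $Z\subset\mathbb{A}^m$ be defined over $\Z$, with $Z(\C)$ of codimension at least $2$. For each prime $p$ let
$U_p\subset\Z_p^m$ be nonempty, compact and open, of Haar measure $\delta_p$. Suppose that for almost all $p$ the set
$U_p$ contains every point whose reduction is not in $Z(\F_p)$. Then $\prod_p\delta_p>0$, and for every bounded
Jordan measurable $\Omega\subset\R^m$,
\[ \#\{z\in\Z^m\cap R\Omega:\ z\in U_p\text{ for all }p\}=\Bigl(\Vol(\Omega)\prod_p\delta_p+o(1)\Bigr)R^m. \]
In particular such points $z$ exist in any nonempty open cone and outside any given hypersurface.
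\end{lem}
\begin{proof}
We have $\delta_p=1-O(p^{-2})$. The Chinese remainder theorem deals with the primes $p\leq p_0$. The upper density of
the $z$ which reduce into $Z(\F_p)$ for some $p>p_0$ tends to $0$ as $p_0\to\infty$, by~\cite{Eke};
see also~\cite[Theorem 3.3]{Bha}.
\end{proof}

\section{Quasi-regular structures}\label{sec:qr}

\subsection{Balanced polygons}

A \emph{frame} over $K$ is a tuple $u=(u_1,\dots,u_n)$ in $K^2$ with all $d_i:=[u_i,u_{i+1}]$ nonzero.
A polygon $v$ is \emph{balanced on $u$} if $v_i\in K^*u_i$ for all $i$, and $w=w(v,0)$ satisfies $B(w)=0$ and $A(w)\neq0$.
By (\ref{eq:df}), a balanced convex polygon containing $0$ in its interior has Santal\'o point $0$.

Balanced polygons are easy to parametrize. For $h\in K^n$ let
\[ w_i(h)=\frac{h_iu_{i+1}-h_{i+1}u_i}{d_i}, \]
the solution of $[u_i,w_i]=h_i$, $[u_{i+1},w_i]=h_{i+1}$. The polygons $w(h)$ are exactly those with
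$w_i-w_{i-1}\in Ku_i$ for all $i$. Write $A=A(w(h))$ and $B=B(w(h))$, and define forms in $h$ by
\[ H_i=3Ah_i-[u_i,B],\qquad y_{ij}=h_i-[u_i,w_j(h)],\qquad G_i=3A\prod_{j\neq i}H_j\prod_{j\neq i-1,i}y_{ij}. \]
By (\ref{eq:transl}) these are unchanged when $w(h)$ is translated, and the polygon $w(H)=3A\,w(h)-B$ has
barycenter $0$. So in characteristic $0$, if $A\prod_iH_i\neq0$, the polygon
\[ v(u,h)=(u_1/H_1,\dots,u_n/H_n) \]
is balanced on $u$. Every balanced polygon arises in this way up to a scalar, because if $(u_i/h_i)_i$ is balanced then
$H=3Ah$. The edges of $v(u,h)$ satisfy
\begin{equation}\label{eq:edges}
e_j=\frac{d_j\,w_j(H)}{H_jH_{j+1}},\qquad [u_i,e_j]=\frac{d_j\,(H_i-3Ay_{ij})}{H_jH_{j+1}}.
\end{equation}

\begin{lem}\label{lem:cubic}
Let $u$ be a frame over $K$, where $\operatorname{char}K\neq2,3$.
\begin{enumerate}
\item If $u_i,u_j,u_m$ are pairwise independent, then $A$ and $H_i$ are nonzero polynomials.
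\item Let $K=\Q$ and let all the $u_j$ be pairwise independent. If $n=4$, assume that $d_1d_3/d_2d_4$ is not a cube.
Then $H_i$ and $G_i$ are coprime for every $i$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Take a nontrivial relation $\sum\lambda_au_a=0$ supported on $\{i,j,m\}$, and $h$ with $w_a-w_{a-1}=\lambda_au_a$.
Then $w(h)$ is a nondegenerate triangle with repeated vertices, so $A\neq0$. If $y$ is the value of $h_i-[u_i,\cdot]$
at the vertex opposite the $i$-th side, then $A=-\lambda_iy$ and $H_i=Ay$. Hence $H_i=-A^2/\lambda_i\neq0$. At this point
\begin{equation}\label{eq:ratio}
H_i/H_j=\lambda_j/\lambda_i=-[u_i,u_m]/[u_j,u_m].
\end{equation}

(ii) After applying $\SL(2,\Q)$ and a translation we may assume $u_i=(-1,0)$ and $h_i=0$. Then $w_j=(s_j,y_j)$ with
$y_j=y_{ij}$, and $y_{i-1}=y_i=0$. For $j\neq i$ the vector $u_j$ is parallel to $(\kappa_j,1)$, with distinct $\kappa_j$,
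and $s_j-s_{j-1}=\kappa_j(y_j-y_{j-1})$. Summing the identity
\[ [w_{j-1},w_j](y_{j-1}+y_j)=s_jy_j^2-s_{j-1}y_{j-1}^2-(s_j-s_{j-1})(y_{j-1}^2+y_{j-1}y_j+y_j^2) \]
over $j$ gives
\[ H_i=\sum_{j\neq i-1,i}(\kappa_{j+1}-\kappa_j)\,y_{ij}^3
      =-\sum_{j\neq i-1,i}\frac{d_j}{[u_i,u_j][u_i,u_{j+1}]}\,y_{ij}^3 . \]
The $n-2$ linear forms $y_{ij}$ here are independent, since they all vanish only when $w_1=\dots=w_n$.
So $H_i$ is a diagonal cubic form in $n-2$ variables with nonzero coefficients. For $n\geq5$ it is irreducible.
For $n=4$ the ratio of its coefficients is $-(d_1d_3/d_2d_4)^{\pm1}$, so it is irreducible over $\Q$.
It cannot divide $A$ or $y_{ij}$, which have smaller degree. It is not proportional to $H_j$, because
(\ref{eq:ratio}) takes different values for two different $m$.
\end{proof}

\subsection{A local-global principle}

\begin{defn}
A polygon over $\Q_p$ is \emph{$p$-primitive} if there is a $\Z_p$-lattice in $\Q_p^2$ of which all its edges are
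primitive elements. A frame over $\Q_p$ is \emph{$p$-soluble} if some $p$-primitive polygon is balanced on it.
\end{defn}

Both notions are invariant under $\GL(2,\Q_p)$, and solubility depends only on the lines $\Q_pu_i$.
Primitivity is an open condition. By continuity of $v(u,h)$, so is solubility. If a rational polygon spanning the plane
is $p$-primitive for every $p$, then its edges are primitive in the lattice they generate.

\begin{lem}\label{lem:prim}
Let $u$ be a frame in $\Z_p^2$ with all $d_i$ units, and let $h\in\Z_p^n$ satisfy $A\prod H_i\neq0$. If all $H_i$ are
units, or if some $G_i$ is a unit, then $v(u,h)$ is $p$-primitive.
\end{lem}
\begin{proof}
In the first case $e_j=u_{j+1}/H_{j+1}-u_j/H_j$ is primitive in $\Z_p^2$, because $u_j,u_{j+1}$ is a basis.
Suppose that $G_i$ is a unit and $p\mid H_i$. By (\ref{eq:edges}), $[u_i,e_j]$ is a unit for $j\neq i-1,i$.
For $j=i-1$ and $j=i$ it equals $d_{i-1}/H_{i-1}$ and $d_i/H_{i+1}$, which are also units. So the linear form
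$[u_i,\cdot]$ is integral on the lattice spanned by the edges and is a unit on each edge.
\end{proof}

\begin{prop}\label{prop:hasse}
Let $u$ be a frame in $\Z^2$ which satisfies the hypotheses of Lemma~\ref{lem:cubic}(ii) and is $p$-soluble for
every $p$. Then every nonempty open cone in $\R^n$ contains an $h\in\Z^n$ for which $v(u,h)$ is balanced and
$p$-primitive for every $p$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:cubic} the set $Z=\bigcup_i\{H_i=G_i=0\}$ has codimension at least $2$. Let $S$ be the finite set of
primes which divide some $d_i$ or for which $Z(\F_p)=\F_p^n$. For $p\notin S$ let $U_p$ be the set of $h\in\Z_p^n$ whose
reduction is not in $Z$. For $p\in S$, the $h\in\Q_p^n$ for which $v(u,h)$ is balanced and $p$-primitive form a nonempty
open set invariant under scaling. Let $U_p$ be a nonempty compact open subset of it contained in $\Z_p^n$.
Lemma~\ref{lem:sieve} gives $h$ in the cone and in every $U_p$, with $A\prod H_i\neq0$.
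Lemma~\ref{lem:prim} applies at each $p\notin S$.
\end{proof}

\subsection{Local solutions}

The next lemma handles the large primes. It allows two consecutive lines of the frame to collide mod $p$,
provided that they do so to even order.

\begin{lem}\label{lem:large}
Let $p>n^2$ and let $u$ be a frame in $\Z_p^2$. Suppose that at most one of the determinants $[u_i,u_j]$, $i<j$,
is divisible by $p$, and that every $\ord_pd_i$ is even. Then $u$ is $p$-soluble.
\end{lem}
\begin{proof}
Suppose first that all $d_i$ are units. Each $u_i$ belongs to a triple which is pairwise independent mod $p$.
By Lemma~\ref{lem:cubic}(i), $A\prod H_i$ is a nonzero polynomial mod $p$. Its degree is $3n+2<p$, so it takes a unit
value, and Lemma~\ref{lem:prim} applies.

Otherwise relabel cyclically so that $\ord_pd_1=2m>0$, and put $\rho=p^m$. Take $u_1,u_3$ as a basis. After rescaling by
units we have $u_1=(1,0)$, $u_2=(1,\rho^2b)$ and $u_j=(a_j,1)$ for $j\geq3$. Here $b$ is a unit, $a_3=0$, and the $a_j$ are
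distinct mod $p$. Apply $\operatorname{diag}(\rho,1)$ and rescale again to get
\[ u_1=(1,0),\qquad u_2=(1,\rho b),\qquad u_j=(\rho a_j,1)\quad(3\leq j\leq n). \]
Now $d_2=1$, $d_n=-1$, and every other $d_j$ is $\rho$ times a unit. Put $a=a_n$, a unit, and choose
$\lambda\in\{1,2\}$ such that $a\lambda^2-b$ is a unit. The polygon
\[ w_1=(1,\rho b),\quad w_2=0,\quad w_3=\dots=w_{n-1}=(0,\lambda),\quad w_n=(\rho a(\rho b-\lambda),\,\rho b) \]
has $w_j-w_{j-1}\in\Q_pu_j$ for all $j$, and
\[ A(w)\equiv\rho\,(a\lambda^2-b),\qquad B(w)\equiv\rho\,(-b,\,a\lambda^3)\pmod{\rho^2}. \]
So both coordinates of the barycenter $c=B/3A$ are units. Since $[u_j,w_j]\equiv0 \pmod\rho$, all the numbers
$h_j=[u_j,w_j-c]$ are units. The polygon $v_j=u_j/h_j$ is balanced, and its edges are
$e_j=d_j(w_j-c)/h_jh_{j+1}$.

Let $\Lambda=\Z_pc+\rho\Z_p^2$. The edges $e_2$ and $e_n$ lie in $\Lambda$ and are primitive even in $\Z_p^2$.
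Every other $e_j$ lies in $\rho\Z_p^2$, and the corresponding $w_j$ is $(1,0)$ or $(0,\lambda)$ mod $p$. Hence the form
$\rho^{-1}[c,\cdot]$, which is integral on $\Lambda$, is a unit on $e_j$. So all edges are primitive in $\Lambda$.
\end{proof}

At the small primes we use a lattice triangle, regarding all its boundary lattice points as vertices.
This polygon describes the cone $\C\times\C^2/\Z_{n-2}$, whose link is singular, but convexity plays no role over $\Q_p$.

\begin{lem}\label{lem:base}
Let $1\leq N\leq n-2$. There is a frame $u$ in $\Z^2$, $p$-soluble for every $p$, with all $d_j>0$, with
$[u_1,u_j]>0$ for $2\leq j\leq N+1$, and with $[u_1,u_j]<0$ for $N+2\leq j\leq n$.
\end{lem}
\begin{proof}
Let $m=n-2$, $z_j=(2j-m,-1)$ for $0\leq j\leq m$, and $z_*=(0,2)$. The polygon $(z_0,\dots,z_m,z_*)$ runs counterclockwise
around a triangle with centroid $0$, so it is balanced on itself. Its edges are $(2,0)$, $(-m,3)$ and
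$(-m,-3)=-m(2,0)-(-m,3)$, which are primitive in the lattice they generate.
We have $[z_j,z_i]=2(i-j)$ and $[z_j,z_*]=2(2j-m)$. So it suffices to start the labeling at $u_1=z_j$, where $j=m-N$ if
$N>m/2$, and $j=m-N+1$ if $N\leq m/2$.
\end{proof}

\subsection{Density}

We can now prove Theorem~\ref{thmint:dense}, which by Proposition~\ref{prop:dict} is the following statement.

\begin{thm}\label{thm:dense}
Every nonempty open set $\mathcal{O}$ of convex $n$-gons, $n\geq4$, contains an affine image of a toric diagram with
rational Santal\'o point.
\end{thm}
\begin{proof}
We may assume that $\mathcal{O}$ is invariant under orientation preserving affine maps. Let $\mathcal{O}_0$ consist of
its members with $0$ in the interior, and take a balanced $v^\infty\in\mathcal{O}_0$. Replacing $v^\infty$ by
$v(u,(1,\dots,1))$ for a frame $u$ close to $v^\infty$, we may assume that $[v^\infty_1,v^\infty_j]\neq0$ for $j\neq1$.
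Let $N$ be the number of these determinants which are positive. Then $1\leq N\leq n-2$. Let $u^0$ be the corresponding frame
from Lemma~\ref{lem:base}.

Consider a real frame with $[u_1,u_j]\neq0$ for $j\neq1$. By a linear map of positive determinant and a rescaling of each
vector, it can be brought to the form
\begin{equation}\label{eq:normal}
u_1=(1,0),\qquad u_j=(s_j,1)\quad(2\leq j\leq n),\qquad s_2=0.
\end{equation}
The sign of $s_j-s_{j+1}$ is that of $d_j[u_1,u_j][u_1,u_{j+1}]$, so these signs agree for $u^0$ and $v^\infty$.
For $u^0$ the normalization can be done over $\Q$, and in such a way that the differences $c_j=s_j-s_{j+1}$ are nonzero integers.
For $t=(t_2,\dots,t_{n-1})$ let $u(t)$ be the tuple (\ref{eq:normal}) with $s_j-s_{j+1}=c_jt_j^2$.
Then $u(1,\dots,1)$ is $p$-soluble for every $p$, and for some real $\tau$ a member of $\mathcal{O}_0$ is balanced on $u(\tau)$.

The determinants of $u(t)$ are $[u_1,u_j]=1$ and
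\[ q_{ij}(t)=[u_i,u_j]=\sum_{a=i}^{j-1}c_at_a^2\qquad(2\leq i<j\leq n). \]
The $q_{ij}$ are pairwise coprime, since every irreducible factor of $q_{ij}$ involves exactly the variables
$t_i,\dots,t_{j-1}$. So the locus where two of them vanish has codimension at least $2$.

Let $S$ consist of the primes $p\leq n^2$ and the primes dividing some $c_j$. For $p\in S$ let $U_p$ be a compact open
neighborhood of $(1,\dots,1)$ in $\Z_p^{n-2}$ on which $u(t)$ is a $p$-soluble frame. For $p\notin S$ let $U_p$ be the set of
$t\in\Z_p^{n-2}$ for which $p$ divides at most one $q_{ij}(t)$. It is nonempty because $\prod q_{ij}$ is nonzero mod $p$ and
has degree less than $p$. If $n=4$, choose one prime $p_1\notin S$ and shrink $U_{p_1}$ to
$\{\ord_{p_1}t_2=1,\ \ord_{p_1}t_3=0\}$.

By Lemma~\ref{lem:sieve} there is $t\in\Z^{n-2}$ lying in every $U_p$, with all $q_{ij}(t)\neq0$, and with $t/R$ as close
as we like to $\tau$ for some $R>0$. For $p\notin S$ each $d_j$ has even valuation, being $\pm1$ or $c_jt_j^2$.
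So by Lemma~\ref{lem:large} the frame $u(t)$ is $p$-soluble for every $p$. It also satisfies the hypotheses of
Lemma~\ref{lem:cubic}(ii), since for $n=4$ the number $d_1d_3/d_2d_4$ has valuation $-2$ at $p_1$.

By continuity some member of $\mathcal{O}_0$ is balanced on $u(t/R)$. Applying $\operatorname{diag}(R^2,1)$, the same holds
for $u(t)$. Hence the $h\in\R^n$ with $A\prod H_i\neq0$ and $v(u(t),h)\in\mathcal{O}_0$ form a nonempty open cone.
Proposition~\ref{prop:hasse} now gives a rational polygon $v\in\mathcal{O}_0$ with Santal\'o point $0$ whose edges are
primitive in the lattice $\Lambda$ they generate. A rational affine map taking $v_1+\Lambda$ to $\Z^2$ and preserving
orientation turns $v$ into the required toric diagram.
\end{proof}

\section{The Reeb field of a general diagram}\label{sec:gen}

\subsection{Critical points}

Let $\cP\cong\C^{2n-2}$ be the space of complex polygons modulo translation, normalized by $v_1=0$.
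Let $\cP^\circ\subset\cP$ be the open set where the $L_i=\{l_i=0\}$ are lines, no two parallel and no three concurrent. Put
\[ X=\{(v,x)\in\cP^\circ\times\C^2:\ \textstyle\prod_i l_i(x)\neq0\},\qquad Y=\{(v,x)\in X:\ f\neq0,\ \partial_xf=0\}. \]
``General'' means outside a proper Zariski closed subset.

\begin{lem}\label{lem:Y}
The variety $Y$ is defined over $\Q$, is irreducible over $\C$, and dominates $\cP$. For general $v$ the fiber $Y_v$ consists
of finitely many nondegenerate critical points of $f(v,\cdot)$, and there is no point $(v,x)\in X$ with $f=\partial_xf=0$.
\end{lem}
\begin{proof}
On $X$ the vectors $w_{i-1},w_i$ are independent and determine $v_i-x$. So $w:X\to\C^{2n}$ is an injective morphism of
smooth varieties of the same dimension, hence an open embedding. By (\ref{eq:df}) it identifies $Y$ with an open subset of
$\{B=0,\ A\neq0\}$. This set is irreducible, being the image of $\{A\neq0\}$ under $w\mapsto w-B/3A$.
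By (\ref{eq:transl}), $B$ is a submersion along it, so $Y$ is smooth of dimension $2n-2$. The Santal\'o points of convex
polygons show that $Y$ dominates $\cP$. Generic smoothness gives the claim about $Y_v$.

Next we check that $(A,B):X\to\C^3$ is a submersion. The sides $w_{i-1}w_i$ and $w_iw_{i+1}$ lie on distinct lines, because
$v_i\neq v_{i+1}$. So $\Delta_i=A(w_{i-1},w_i,w_{i+1})$ is nonzero. Up to terms not involving $w_i$ we have
$(A,B)=\Delta_i\,(1,\,w_{i-1}+w_i+w_{i+1})$. Moving $w_i$ with velocity $w_i-w_{i\mp1}$ therefore changes $(A,B)$ with
velocity $\Delta_i\,(1,\,2w_i+w_{i\pm1})$. The points $2w_i+w_{i-1}$, $2w_i+w_{i+1}$ and $2w_{i+1}+w_i$ are not collinear, so these
velocities span $\C^3$. Thus $\{A=B=0\}$ has dimension at most $2n-3$ and does not dominate $\cP$.
\end{proof}

The numerator of $f$ defines the \emph{adjoint curve} of the polygon. The facts about this curve in the next proof are included
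for completeness; compare~\cite{KR,BKP}.

\begin{lem}\label{lem:degree}
For general $v$ the fiber $Y_v$ has $D=2n^2-11n+16=2k^2+k+1$ points.
\end{lem}
\begin{proof}
Let $v\in\cP^\circ$ and
\[ \alpha=f\prod_il_i=\sum_i[e_{i-1},e_i]\prod_{j\neq i-1,i}l_j . \]
The part of degree $n-2$ vanishes, because the sum $\sum_i[e_{i-1},e_i]/([x,e_{i-1}][x,e_i])$ telescopes.
The polynomial $\alpha$ is nonzero at the vertices $v_i$. It vanishes at the $n(n-3)/2$ \emph{residual points} $L_i\cap L_j$,
$j\neq i,i\pm1$. Each $L_i$ contains $n-3$ of these. So the projective curve $\Gamma=\{\alpha=0\}$ has degree $n-3$, and it meets
$L_i$ only at the residual points, where it is smooth and transverse to $L_i$.

A polynomial of degree at most $n-3$ which vanishes at the residual points and at $v_1$ vanishes on $L_1$, hence at $v_2$, hence
on $L_2$, and so on. It is therefore zero. Thus $\Gamma$ is the only curve of its degree through the residual points, and it is
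equivariant under projective transformations. By Lemma~\ref{lem:Y}, for general $v$ it is smooth in $\C^2$. Applying this to
general projective images of $v$, we see that for general $v$ it is smooth everywhere and transverse to the line at infinity $L_\infty$.

The divisor of $f$ is $\Gamma+3L_\infty-\sum L_i$. Blow up the residual points. The divisor of $f$ then has simple normal
crossing support $E$, and $f$ has order $-1$ on each exceptional curve. The section $d\log f$ of $\Omega^1(\log E)$ has nonzero
residue on every component of $E$, so it has no zeros on $E$. Its zeros are the points of $Y_v$, and they are simple. Their
number is $c_2(\Omega^1(\log E))$, the Euler characteristic of the complement of $E$.

The complement of the lines $L_i$ in $\C^2$ has Euler characteristic $(n-1)(n-2)/2$. The curve $\Gamma$ has Euler characteristic
$(n-3)(6-n)$, and $n(n-3)/2+(n-3)$ of its points lie on $L_\infty\cup\bigcup L_i$. Hence
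\[ D=\tfrac12(n-1)(n-2)-(n-3)(6-n)+\tfrac12n(n-3)+(n-3)=2n^2-11n+16.\qedhere \]
\end{proof}

\begin{lem}\label{lem:generate}
For general $v$, the values of $f$ at the points of $Y_v$ are distinct, and $Y_v$ is not contained in a line.
\end{lem}
\begin{proof}
If the first claim fails, there are distinct local sections $x(v),x'(v)$ of $Y\to\cP$ on which $f$ agrees. Differentiate with
respect to $v_i$, $2\leq i\leq n$. Since $\partial_xf=0$ on $Y$, formula (\ref{eq:df}) shows that
\[ \frac{e_{i-1}}{l_{i-1}^2l_i}+\frac{e_i}{l_{i-1}l_i^2} \]
has the same value at $x$ and $x'$. So does $l_i/l_{i-1}$. As $\sum l_i=A(v)\neq0$, all the $l_i$ agree at $x$ and $x'$.
Hence $x=x'$, a contradiction.

Suppose that $Y_v$ lies on a line $\ell$ with direction $\tau$. For $\nu\in\C^2$ put
\[ E_\nu=(\textstyle\prod l_i)^2\,\partial_\nu f=(\prod l_i)\,\partial_\nu\alpha-\alpha\,\partial_\nu\prod l_i . \]
This polynomial has degree at most $2n-4$ and vanishes on $Y_v$. The function $f|_\ell$ is nonzero and tends to $0$ at infinity,
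since $\ell$ is parallel to at most one $L_i$. So $E_\tau|_\ell\neq0$ and $D\leq2n-4$. This forces $n=4$ and $D=2n-4$.
Then $E_\tau|_\ell$ has no zeros outside $Y_v$, and all the $E_\nu|_\ell$ are multiples of it. Choose $\nu\neq0$ with $E_\nu|_\ell=0$.
At a point of $\ell\cap L_i$ we have $E_\nu=-\alpha\,\partial_\nu l_i\prod_{j\neq i}l_j$, and likewise for $E_\tau$, which is nonzero there.
Hence $\partial_\nu l_i=0$. So $\nu$ is parallel to at least three of the $L_i$, which is impossible.
\end{proof}

\subsection{Critical values}

Near a general $v$ the critical values are $D$ holomorphic functions on $\cP$. They are constant along the
three-dimensional orbits of $\SL(2,\C)$, so at most $2n-5$ of them are independent.

\begin{lem}\label{lem:finite}
At a general point of $\cP$ the differentials of the critical values span a space of dimension $2n-5$.
\end{lem}
\begin{proof}
Nondegenerate critical points persist under perturbation. So it is enough to find one polygon with $2n-5$ nondegenerate critical
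points off the lines $L_i$ whose critical values are nonzero and have independent differentials. We use induction, starting from $n=3$,
where the centroid gives the critical value $27/A(v)$.

Let $v'$ vary among $(n-1)$-gons with an edge from $(0,0)$ to $(1,0)$, near a general one. This family is transverse to the orbits of
$\SL(2,\C)$, so by induction $2n-7$ critical values $F_j(v')$ have independent differentials on it. Let $v$ be obtained by inserting
the vertex $(a,-\delta)$ in that edge, and put $b=1-a$. This attaches a triangle to the polygon $w$, and in coordinates $(x,y)$ on the plane
\[ f(v,(x,y))=f(v',(x,y))-\frac{\delta^2}{y\,(\delta x+ay)\,(\delta(1-x)+by)}. \]
So the $F_j$ extend to critical values $F_j(v',a,\delta)=F_j(v')+O(\delta^2)$ of $f(v,\cdot)$.

The function $y\,f(v',(x,y))$ restricts to $1/x(1-x)$ on $y=0$. Substitute $y=\delta\lambda$. Then $\delta f(v,(x,\delta\lambda))$ extends
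holomorphically to $\delta=0$, where it equals
\[ g=\frac1{\lambda x(1-x)}-\frac1{\lambda(x+a\lambda)(1-x+b\lambda)}
    =\frac{a(1-x)+bx+ab\lambda}{x(1-x)(x+a\lambda)(1-x+b\lambda)}. \]
This holds wherever the denominators are nonzero and $(x,0)$ lies on no other side line of $v'$. Put $s=2x-1$ and $\mu=1+\lambda$.
At $a=1/2$ we find
\[ g=\frac{4(\mu+1)}{(1-s^2)(\mu^2-s^2)},\qquad \partial_a\log g=-\frac{4s}{\mu+1}+\frac{4(\mu-1)s}{\mu^2-s^2}. \]
The points $P_+=(0,-2)$ and $P_-=(\sqrt5/3,-1/3)$ of the $(s,\mu)$-plane are critical points of $g$. The Hessians of $\log g$, in the
coordinates $(s,\mu)$ at $P_+$ and $(s^2,\mu)$ at $P_-$, are
\[ \begin{pmatrix}5/2&0\\0&-1/2\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}81/8&27/8\\27/8&9/2\end{pmatrix}. \]
Both are nonsingular. As $v'$ is general, the corresponding points $(x,0)$ lie on no other side line. So for $(a,\delta)$ near $(1/2,0)$
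with $\delta\neq0$ we obtain two more nondegenerate critical points, with values $F_\pm=g_\pm(v',a,\delta)/\delta$. The functions $g_\pm$ are
holomorphic and nonzero near $\delta=0$, and are independent of $v'$ at $\delta=0$.

At $(a,\delta)=(1/2,0)$ we have $\partial_a\log g_+=0$ and $\partial_a\log g_-=2\sqrt5$. So the holomorphic functions
\[ F_j,\qquad F_-/F_+=g_-/g_+,\qquad 1/F_+=\delta/g_+ \]
of $(v',a,\delta)$ have a block triangular Jacobian of rank $2n-5$ there. The rank is the same for small $\delta\neq0$.
\end{proof}

\subsection{Specialization}

\begin{thm}\label{thm:general}
There are a constant $C$ and a set $\mathcal{T}\subset\cP(\Z)$, having $o(R^{2n-2})$ points of norm at most $R$, with the following
properties.
\begin{enumerate}
\item A toric diagram $v\notin\mathcal{T}$ has no nontrivial affine symmetry, its metric has rank $3$, and $V(v)$ has degree $D$ over $\Q$.
\item The toric diagrams outside $\mathcal{T}$ with a given value of $V$ fall into at most $C$ equivalence classes.
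\end{enumerate}
\end{thm}
\begin{proof}
By Lemmas~\ref{lem:Y}, \ref{lem:degree} and~\ref{lem:generate}, the field $\Q(Y)$ has degree $D$ over $\Q(\cP)$ and is generated by $f$,
and $1,x_1,x_2$ are linearly independent over $\Q(\cP)$. Let $\chi(v,T)$ be the monic minimal polynomial of $f$. Write
$x_a=\phi_a(v,f)$, where $\phi_a\in\Q(\cP)[T]$ has degree less than $D$. Let $\Psi:\cP\dashrightarrow\C^D$ be the
$\SL(2,\C)$-invariant map given by the coefficients of $\chi$. By Lemmas~\ref{lem:generate} and~\ref{lem:finite} it is regular of
rank $2n-5$ on a nonempty invariant Zariski open set $W\subset\cP^\circ$. The fibers of $\Psi|_W$ are smooth of dimension $3$, so each
of their components is a single orbit. The number of components of a fiber of a morphism is bounded, say by $C$.

Let $\mathcal{T}$ be the complement of the set of integral $v\in W$ such that the polynomials $1,\phi_1(v,\cdot),\phi_2(v,\cdot)$ are defined
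and linearly independent, the numbers $[e_{i-1},e_i]$ are distinct, and $\chi(v,\cdot)$ is irreducible. The first two conditions hold for
general $v$, so Hilbert's theorem gives the bound on $\mathcal{T}$.

Let $v\notin\mathcal{T}$ be a toric diagram. An affine symmetry preserves the areas $[e_{i-1},e_i]$, so it fixes every vertex.
Since $(v,x_v)\in Y$, the number $27V(v)$ has minimal polynomial $\chi(v,\cdot)$, and the coordinates of $x_v$ are $\phi_a(v,27V(v))$.
These coordinates and $1$ are therefore independent over $\Q$. This proves (i).
Diagrams outside $\mathcal{T}$ with equal $V$ have equal $\Psi$, so they lie in at most $C$ orbits of $\SL(2,\C)$. A linear map taking one
toric diagram to another preserves $\Z^2$, as the edges generate $\Z^2$. This proves (ii).
\end{proof}

\section{Consequences}\label{sec:cons}

\subsection{The number of Sasaki-Einstein metrics}

\begin{proof}[Proof of Theorem~\ref{thmint:count}]
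Put $d=n-1=k+2$. Write a real polygon with $v_1=0$ as a pair $a,b\in\R^d$, namely the first and the second coordinates of $v_2,\dots,v_n$.
Call it \emph{reduced} if $|a|\leq|b|$ and $2|\langle a,b\rangle|\leq|a|^2$. Every $\SL(2,\Z)$-orbit of independent pairs contains at least
one and at most twelve reduced pairs. It contains exactly two if one of them satisfies both inequalities strictly. Let
\[ \Omega=\{v\in\cP(\R):\ v\text{ is convex and reduced, and }V(v)\geq1\}. \]
This is a semialgebraic set with nonempty interior. Since $V$ is homogeneous of degree $-2$, the reduced convex polygons with
$V\geq\epsilon$ form the set $R\Omega$, where $R=\epsilon^{-1/2}$.

The Blaschke-Santal\'o inequality bounds the product of the areas of a convex region and its polar about the Santal\'o point by $\pi^2$.
As in~\cite{MS}, this gives $\area(v)\leq2\pi^2/27V(v)$. The coordinates $[v_i,v_j]$ of $a\wedge b$ are at most $2\area(v)$ in absolute value.
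Hence $|a||b|\leq C_1R^2$ on $R\Omega$, with $C_1$ depending only on $n$. In particular $\Omega_\eta=\Omega\cap\{|a|\geq\eta\}$ is bounded for
each $\eta>0$.

For a fixed nonzero $a\in\Z^d$, the admissible $b$ lie in a cylinder of length $|a|$ and radius $C_1R^2/|a|\geq|a|$. So the number of integral
points of $R\Omega$ with $|a|<\eta R$ is at most a constant times
\begin{equation}\label{eq:cusp}
\sum_{0<|a|<\eta R}|a|\,(R^2/|a|)^{d-1}=O(\eta^2R^{2d}).
\end{equation}
In the same way $\Vol(\Omega\setminus\Omega_\eta)=O(\eta^2)$, so $\Omega$ has finite volume.

An integral convex polygon is a toric diagram exactly when, for every $p$, its edges are nonzero mod $p$ and span $\F_p^2$. The excluded
loci have codimensions $2$ and $n-2\geq2$. An abelian group of order $q$ contains
$\sigma(q)=\bigl((q-1)^n+(-1)^n(q-1)\bigr)/q$ sequences of $n$ nonzero elements with sum zero. So the local density is
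\[ \delta_p=\frac{\sigma(p^2)-(p+1)\sigma(p)}{p^{2n-2}}. \]
It is positive, as the polygon in the proof of Lemma~\ref{lem:base} shows. Apply Lemma~\ref{lem:sieve} to $\Omega_\eta$ and let $\eta\to0$,
using (\ref{eq:cusp}). We find that $R\Omega$ contains $(\Vol(\Omega)\prod_p\delta_p+o(1))R^{2d}$ toric diagrams. By the same truncation,
only $o(R^{2d})$ of them lie in $\mathcal{T}$ or give equality in one of the reduction inequalities.

An equivalence class of diagrams consists of at most $2n$ orbits of $\SL(2,\Z)$, corresponding to the dihedral relabelings of the vertices,
and of exactly $2n$ if there is no symmetry. So every class with $V\geq\epsilon$ has between $1$ and $24n$ representatives in $R\Omega$.
All but $o(R^{2d})$ classes have exactly $4n$, none of them in $\mathcal{T}$. Since $R^{2d}=\epsilon^{-(k+2)}$,
Proposition~\ref{prop:dict} gives (i) with
\begin{equation}\label{eq:ck}
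c_k=\frac{\Vol(\Omega)}{4n}\prod_p\frac{\sigma(p^2)-(p+1)\sigma(p)}{p^{2n-2}}.
\end{equation}
Theorem~\ref{thm:general} gives (ii), and (iii) with $c_k'=c_k/2C$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corint:moduli}]
The scalar curvature of the unit volume representative is locally constant on the moduli space of Einstein
structures~\cite[Corollary 12.52]{Bes}. For $\Ric_g=4g$ it equals $20\Vol(M,g)^{2/5}$. So metrics with different $V$ lie in different components.
\end{proof}

\subsection{Metrics of each rank}

\begin{proof}[Proof of Theorem~\ref{thmint:rank}]
Rank $3$ follows from Theorem~\ref{thmint:count}. Rank $1$ follows from Theorem~\ref{thm:dense}, because finitely many orbits of the
six-dimensional affine group cannot be dense in the $2n$-dimensional space of convex $n$-gons. For rank $2$ and $k=1$ we take the manifolds
$Y^{p,1}$, $p\geq2$, of~\cite{GMSW}. They have rank $2$ because $4p^2-3$ is not a square.

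It remains to treat rank $2$ for $n\geq5$. Write $n=2m+1$ or $n=2m+2$ with $m\geq2$, and put $\mu=m$ or $\mu=m-1$ respectively.
For $t>0$ consider the path which starts at $(1,0)$ and has the $m$ edges
\[ (1,t+1),\ (1,t+3),\ \dots,\ (1,t+2m-3),\ (-\mu,\mu+2). \]
Adjoin its mirror image in the vertical axis. Close it up with a horizontal edge of length $2$ at the bottom and, if $n$ is even, another at
the top. The result is a convex $n$-gon $P_t$.

Let $\Lambda=\{(x,y)\in\Z^2:x\equiv y \bmod 2\}$ and let $t$ be a multiple of $2(\mu+2)$. Then all edges are primitive in $\Lambda$.
They generate $\Lambda$, since $(2,0)$ is an edge and $t+1$ is prime to $\mu+2$. So $P_t$ is a toric diagram with respect to $\Lambda$.
Its area tends to infinity with $t$. By symmetry its Santal\'o point is $(0,y(t))$, and the rank is $2$ whenever $y(t)$ is irrational.

Divide the second coordinate by $(m-1)t$. As $t\to\infty$, $P_t$ then converges to the trapezoid with vertices $(\pm1,0)$ and $(\pm m,1)$.
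The polar of this trapezoid about $(0,y)$ has area $1/\bigl(y(1-y)(1+(m-1)y)\bigr)$. So $y(t)/(m-1)t$ converges to a root of
\[ 3(m-1)y^2-2(m-2)y-1 . \]
The discriminant is $4(m^2-m+1)$, and $(m-1)^2<m^2-m+1<m^2$. Hence the limit is irrational.

The function $y(t)$ is semialgebraic over $\Q$, so for large real $t$ it satisfies an irreducible equation $G(t,y)=0$ over $\Q$.
If $G$ had degree one in $y$, the limit above would be rational. So the degree is at least two. By Hilbert's theorem $y(t)$ is irrational for
all positive integers $t$ outside a set of density zero, and thus for infinitely many multiples of $2(\mu+2)$.
\end{proof}

\section{An example}\label{sec:ex}

The first case in which no symmetry can force quasi-regularity is $k=2$. Take the frame
\[ u=\bigl((1,0),\,(1,1),\,(0,1),\,(-1,0),\,(0,-1)\bigr), \]
which has all $d_i=1$, and take $h=(0,-1,0,4,8)$. Up to a rotation, $w(h)$ is the rectangle $[0,4]\times[0,8]$ with the triangle
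$(0,0),(1,0),(0,1)$ removed. We find $A=63$ and
\[ (H_1,\dots,H_5)=(383,\ 31^2,\ 13\cdot59,\ 373,\ 5\cdot149). \]
The nonzero $y_{ij}$ lie in $\{1,3,4,7,8,11\}$. So $H_i$ is prime to $G_i$ for each $i$, and Lemma~\ref{lem:prim} applies at every prime.
The convex pentagon with vertices
\[ \Bigl(\frac1{383},0\Bigr),\quad\Bigl(\frac1{961},\frac1{961}\Bigr),\quad\Bigl(0,\frac1{767}\Bigr),\quad
   \Bigl(-\frac1{373},0\Bigr),\quad\Bigl(0,-\frac1{745}\Bigr) \]
is therefore a toric diagram for the lattice generated by its edges, and its Santal\'o point is the origin. It defines a quasi-regular toric
Sasaki-Einstein metric on $\#2(S^2\times S^3)$. By contrast, Theorem~\ref{thmint:count} shows that almost every toric Sasaki-Einstein metric on this
manifold has rank $3$ and a relative volume of degree $11$.

\end{document}
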